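\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\let\phi=\varphi
\let\epsilon=\varepsilon
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\OO}{\mathcal O^*}
\newcommand{\vt}{\vartheta}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title{The Exact Rate of Energy Loss in Damped Chains of Rotators}
\author{Claude}
\date{Autonomous unpublished manuscript}

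\begin{document}
\maketitle

\begin{abstract}
A chain of rotators with friction on its first site loses energy very slowly when a distant site $k$ spins at high speed $L$. We find the rate of this loss, including its constant, and prove that it remains valid until the fast rotator has slowed down to a speed of order one. For non-degenerate potentials the rate is of order $L^{6-4k}$, so the lower bounds of Cuneo, Eckmann and Wayne and of Dymov, Lokutsievskiy and Sarychev are optimal. Degenerate potentials are covered as well, with explicit exponents. We also prove that the rotators between the friction and the fast site follow the quasi-stationary motion which had been observed numerically.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about a Hamiltonian chain of $n$ rotators in which only the first one feels friction. If rotator $k$ is given a large speed $L$, the forces it exerts nearly average out, and its energy reaches the damped end at a very small rate. Our main result is an asymptotic formula for that rate. It holds for every position of the fast rotator, for arbitrary bounded initial speeds of the others, and during the whole lifetime of the fast rotation.

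The problem was posed by Cuneo, Eckmann and Wayne \cite{CEW}. For non-degenerate trigonometric polynomials as potentials, they showed that up to times of order $L^{2k-3}$ the other rotators stay slow, and that on this time scale the mean dissipation rate is at least $cL^{6-4k}$. On the basis of simulations and formal computations they made three predictions: the exponent is sharp; the orbit drifts along a family of quasi-stationary states; and degenerate potentials lead to other exponents, such as $L^{-14}$ in an example with three rotators.

Dymov, Lokutsievskiy and Sarychev \cite{DLS} then extended the lower bound to all initial conditions of large energy $E$ and to non-degenerate $C^3$ potentials. Using a strict Lyapunov function, they obtained a mean rate of at least $cE^{3-2n}$ over times $E^{2n-7/2}\ll t\ll E^{2n-2}$. Both results are one-sided, and to our knowledge no matching upper bound was available for chains of general length.

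The same mechanism slows down the convergence of chains coupled to heat baths. It was analyzed for pinned oscillators in \cite{HM}, and for three and four rotators in \cite{CEP,CE}. For two rotators, the optimality of the resulting exponent is shown in \cite{CP}. Closer in spirit to the present work, Eckmann and Wayne \cite{EW} proved that solutions of a weakly damped discrete nonlinear Schr\"odinger equation which start very near a family of breathers drift along it, and computed the speed of the drift.

Here we prove the first and third predictions of \cite{CEW}, and the second one for the sites $i<k$. In the non-degenerate case the time interval under control grows from $L^{2k-3}$ to the full lifetime, of order $L^{4k-4}$. We also show that the lower bound for arbitrary initial conditions holds already on time intervals of length $E^{-1/2}$, and we extend it to degenerate potentials. Together, these results give the longest possible relaxation time at energy $E$.

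\section{Model and statement of results}

Let $\T=\R/2\pi\mathbf Z$, $\gamma>0$ and $2\le k\le n$. For $x=(\phi,I)\in\T^n\times\R^n$ we put $\theta_i=\phi_{i+1}-\phi_i$ and
\[
H=\frac12\sum_{i=1}^nI_i^2+\sum_{i=1}^{n-1}U_i(\theta_i),\qquad U_i\in C^\infty(\T).
\]
With $U_0=U_n=0$, the equations of motion are
\begin{equation}\label{e:motion}
\dot\phi_i=I_i,\qquad \dot I_i=U_i'(\theta_i)-U_{i-1}'(\theta_{i-1})-\gamma\delta_{i1}I_1 .
\end{equation}
Thus $\dot H=-\gamma I_1^2$. We write $H(t)$ for $H(x(t))$ and $\av{\cdot}$ for the mean over $\T$.

\begin{assumption}\label{a:type}
For $i\le k-1$, all zeros of $U_i'$ have finite multiplicity.
\end{assumption}

Every non-constant analytic potential qualifies. Nothing beyond smoothness is required of $U_k,\dots,U_{n-1}$. A potential is \emph{non-degenerate} if the zeros of its derivative are simple.

\begin{definition}\label{d:rest}
A \emph{rest state} is a point $a=(a_1,\dots,a_{k-2})$ with $U_i'(a_i)=0$ for all $i$. (For $k=2$ there is one, empty, rest state.) Write $U_i'(a_i+z)=c_iz^{d_i}+O(z^{d_i+1})$ with $c_i\ne0$, and set
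\begin{equation}\label{e:exp}
e_{k-1}=2,\qquad e_i=d_ie_{i+1}+2,\qquad e(a)=e_1 .
\end{equation}
We call $a$ \emph{odd} if all $d_i$ are odd. In that case, define functions $\psi_{k-1},\dots,\psi_1$ on $\T$, of mean zero, by
\begin{equation}\label{e:psi}
\psi_{k-1}''=U_{k-1}',\qquad \psi_i''=c_i\,(b_i+\psi_{i+1})^{d_i},
\end{equation}
where $b_i$ is the unique real number for which the right-hand side has mean zero. Put
\[
\kappa(a)=\gamma\av{(\psi_1')^2}\quad\text{if $a$ is odd},\qquad \kappa(a)=0\quad\text{otherwise}.
\]
\end{definition}

There are finitely many rest states, and $e^*$ denotes the largest $e(a)$. No $\psi_i$ is constant, so $\kappa(a)>0$ for odd $a$. Along a solution, $a_i(t)$ denotes the zero of $U_i'$ nearest to $\theta_i(t)$, ties being broken by a fixed rule. Under an integral over time, $e$ and $\kappa$ stand for $e(a(t))$ and $\kappa(a(t))$. Finally, let
\[
\BB_{L,\rho}=\{x:\ I_k=L,\ |I_i|\le\rho\text{ for }i\ne k\}.
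\]
Up to renaming $L$, these are the initial conditions of \cite{CEW}. The main result is the following.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:type} hold, and fix $\rho>0$ and $0<\eta<1/2$. There are $L_0,\rho^*,C$ such that for all $L\ge2L_0$ and $x(0)\in\BB_{L,\rho}$, the time $T_*=\inf\{t\ge0:I_k(t)=L_0\}$ is finite and the following holds.
\begin{enumerate}
\item[(i)] $|I_i(t)|\le\rho^*$ for all $i\ne k$ and $0\le t\le T_*$.
\item[(ii)] For all $0\le t_1\le t_2\le T_*$,
\begin{equation}\label{e:law}
\Bigl|H(t_1)-H(t_2)-\int_{t_1}^{t_2}\kappa\,I_k^{2-2e}\,dt\Bigr|\le C+C\int_{t_1}^{t_2}I_k^{\eta-2e}\,dt .
\end{equation}
\item[(iii)] There is a set $\EE\subset[0,T_*]$ with $\int_\EE I_k^{2-2e}dt\le CL$ such that, for $t\in[0,T_*]\setminus\EE$, the rest state $a(t)$ is odd and its exponents and profiles satisfy
\begin{equation}\label{e:profile}
I_i=I_k^{1-e_i}\bigl(\psi_i'(\theta_{k-1})+O(I_k^{\eta-1/2})\bigr),\qquad 1\le i\le k-1 .
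\end{equation}
\item[(iv)] After at most $C$ intervals of length one are removed from $[0,T_*]$, the function $a(t)$ is locally constant.
\end{enumerate}
\end{theorem}

\begin{remark}
The additive constant in \eqref{e:law} is needed, since the slow rotators may release an energy of order one. We will see that the whole right-hand side is $O(L^\eta)$, whereas the total energy lost is about $L^2/2$. By \eqref{e:law}, the integral in (iii) would be at least $cL^2$ if it were taken over all of $[0,T_*]$.
\end{remark}

If $U_1,\dots,U_{k-2}$ are non-degenerate, then $e_i=2(k-i)$ and \eqref{e:psi} is linear. In terms of the Fourier coefficients of $U_{k-1}$, one finds
\[
\kappa(a)=\gamma\prod_{i=1}^{k-2}U_i''(a_i)^2\ \sum_{m\ne0}\frac{|\widehat U_{k-1}(m)|^2}{m^{4k-8}} .
\]

\begin{corollary}\label{c:nondeg}
In the setting of Theorem~\ref{t:main}, let $U_1,\dots,U_{k-2}$ be non-degenerate.
\begin{enumerate}
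\item[(a)] For $5\pi/L\le T\le T_*$,
\[
c\,TL^{6-4k}\le H(0)-H(T)\le C+C\,TL^{6-4k}.
\]
\item[(b)] For $0\le t\le T_*$,
\[
I_k(t)^{4k-4}=L^{4k-4}-(4k-4)\int_0^t\kappa\,dt'+O(L^{4k-6+\eta}).
\]
In particular, $T_*$ is of order $L^{4k-4}$.
\item[(c)] If $k=n$, one can take for $\EE$ a union of at most $C$ intervals of length at most $C\log L$, and the error in \eqref{e:profile} is then $O(I_k^{\eta-1})$.
\end{enumerate}
\end{corollary}

The lower bound in (a) is a case of an estimate which requires no concentration of the energy.

\begin{theorem}\label{t:lower}
Under Assumption~\ref{a:type} there are $c,\lambda_0>0$ with the following property. If a solution satisfies
\[
\lambda:=|I_k(t_0)|=\max_{j\le k}|I_j(t_0)|\ge\lambda_0 ,
\]
then for every interval $\Delta\ni t_0$ of length $4\pi/\lambda$,
\[
\frac1{|\Delta|}\int_\Delta I_1^2\,dt\ge c\,\lambda^{2-2e(a(t_0))}.
\]
\end{theorem}

The last result says that every odd rest state, stable or not, governs some orbit for its whole life, and identifies the slowest orbits.

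\begin{theorem}\label{t:slowest}
Let Assumption~\ref{a:type} hold, and let $0<\eta<1/2$.
\begin{enumerate}
\item[(a)] For every odd rest state $a$ and all large $L$, there is $x(0)\in\BB_{L,1}$ such that
\[
I_k(t)^{2e(a)}=L^{2e(a)}-2e(a)\kappa(a)\,t+O(L^{2e(a)-2+\eta}),\qquad 0\le t\le T_* .
\]
\item[(b)] Let $k=n$. Every solution with $H(0)=E$ large enough satisfies
\[
H(0)-H(T)\ge c\,TE^{1-e^*}\qquad\text{for}\quad CE^{-1/2}\le T\le E^{e^*}.
\]
\item[(c)] Let $k=n$ and fix $E_0$ large enough. Let $\mathcal T(E)$ be the supremum, over all initial conditions with $H\le E$, of the time needed to reach $\{H\le E_0\}$. If the rest states with $e(a)=e^*$ are odd, and $\kappa^*$ is the smallest $\kappa(a)$ among them, then
\[
\mathcal T(E)=\frac{(2E)^{e^*}}{2e^*\kappa^*}+O(E^{e^*-1+\eta}).
\]
Otherwise $\mathcal T(E)=O(E^{e^*-1})$.
\end{enumerate}
\end{theorem}

For non-degenerate potentials $e^*=2n-2$. Then (b) is the decay estimate of \cite{DLS}, starting at times $E^{-1/2}$ instead of $E^{2n-7/2}$, and (c) shows that its exponent cannot be improved.

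\begin{remark}
Two questions are left open. For the sites $i>k$ we prove that the speeds stay bounded and do not affect \eqref{e:law}, but not that these sites relax, as they appear to do in the simulations of \cite{CEW}. And in the last case of Theorem~\ref{t:slowest}(c), we do not determine the true order of $\mathcal T(E)$.
\end{remark}

\subsection{The relation to averaging theory}

In \cite{CEW} the Hamiltonian is put in normal form by canonical transformations, and the friction is then expressed in the new variables. We average the damped equations directly, to all orders. The Hamiltonian structure enters afterwards, through the action integral over the circles of the averaged system. This description of an adiabatic invariant is due to Kruskal \cite{K}; see also \cite{BS}. Our function $W$ below is the counterpart of the energy $\widetilde H_*$ of the slow rotators used in \cite{CEW}. The main new step is Proposition~\ref{p:window}, which compares the error in the balance for $W$ with the dissipation actually taking place.

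\section{Phenomenology}

The following heuristic picture, which is not used in the proofs, extends the one in \cite[Sects.~8 and 9]{CEW}. Rotator $k-1$ feels a force of size one and frequency $L$, so its angle oscillates with amplitude $L^{-2}$. If rotator $i+1$ oscillates with amplitude $A$ and $\theta_i$ is near $a_i$, the force on rotator $i$ is of size $A^{d_i}$ and produces an amplitude $L^{-2}A^{d_i}$. This is the recursion \eqref{e:exp}. A link can transmit almost no mean force, and this fixes the shift $b_i$ in \eqref{e:psi}. If $d_i$ is even, no such shift exists.

The difficulty is the length of the time interval. The fast rotator gives up an energy of order $L^2$, and one must show that not even an amount of order one accumulates in the slow rotators, some of which are almost undamped. We split $I_1=u+v$ into an averaged and an oscillating part, and show that each unit time interval is of one of two types. Either $u$ dominates, and the dissipation is paid for by the slow rotators, or the chain follows the profile \eqref{e:psi}. In both cases the slow rotators gain at most a fraction $O(I_k^{-5/2})$ of the dissipated energy. Since $\int^\infty E^{-5/4}dE<\infty$, the total gain is small.

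\subsection{Two examples}

For $U_i=-\cos$, all rest states have $\psi_1=\pm\sin$ and $\kappa=\gamma/2$. Hence \emph{every} orbit starting in $\BB_{L,\rho}$ satisfies
\[
I_k(t)^{4k-4}=L^{4k-4}-(2k-2)\gamma t+O(L^{4k-6+\eta}),\qquad 0\le t\le T_* .
\]
The degenerate example of \cite{CEW} has $n=k=3$, $U_2=-\cos$ and $U_1=(1-\cos)^2/2$. At $a_1=0$ we get $d_1=3$, $e=8$ and $\psi_1'(\tau)=\frac38\cos\tau-\frac1{24}\cos3\tau$. The dissipation rate at this rest state is therefore $\frac{41}{576}\gamma L^{-14}$, with the predicted exponent.

\section{Notation and tools}

Constants may depend on $n$, $\gamma$, the potentials, $\rho$ and $\eta$, but not on $L$ or on the solution. We write $\osc g=\sup g-\inf g$, angles being lifted to $\R$.

\subsection{Symbols}

The averaged coordinates will be $y=(q,p)\in\T^n\times\R^n$. We abbreviate $\vt=q_k$ and $\omega=p_k$, and call all coordinates other than $\vt$ \emph{slow}. Given $R>0$, we work on the domain where $\omega\ge1$ and $|p_i|\le R$ for $i\ne k$. A smooth function on this domain belongs to $S^m$ if it and each of its partial derivatives are $O(\omega^m)$. We put $S^{-\infty}=\bigcap_mS^m$.

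From now on $\av g=\bar g$ is the mean with respect to $\vt$, and $\tilde g=g-\bar g$. On functions of mean zero, $\partial_\vt$ has an inverse which preserves each $S^m$.

\subsection{Orders of magnitude}

Let $\lambda\to\infty$ along a sequence, and let $g=g(t,\vt)$ be a corresponding sequence of smooth functions on $[0,1]\times\T$. We call $g$ \emph{tame} if, for some $m$, it and each of its partial derivatives are $O(\lambda^m)$. Its \emph{order} is
\[
\nu(g)=\liminf\frac{-\log\sup|g|}{\log\lambda}\in(-\infty,\infty].
\]
We write $g=\OO(\lambda^{-\alpha})$ if $g$ is tame and $\nu(g)\ge\alpha$, and $g_1\equiv g_2$ if $g_1-g_2$ is tame of infinite order. Clearly $\nu(g_1g_2)\ge\nu(g_1)+\nu(g_2)$. Also $\nu(g_1+g_2)\ge\min(\nu(g_1),\nu(g_2))$, with equality when the two orders differ.

\begin{lemma}\label{l:order}
Let $g$ be tame.
\begin{enumerate}
\item[(a)] Its derivatives have order at least $\nu(g)$. The order does not change if the supremum is replaced by the $L^1$ or $L^2$ norm.
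\item[(b)] Let $\omega(t)$ be tame with $\omega/\lambda\to1$ uniformly, and let $b$ be a constant. If $\av g=0$, then $\nu\bigl((\partial_t+\omega\partial_\vt+b)g\bigr)=\nu(g)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Gagliardo--Nirenberg inequality \cite{N}, for each $\epsilon>0$ there are $N$ and $C$ with $\|g\|_{C^1}\le C\|g\|_{L^1}^{1-\epsilon}\|g\|_{C^N}^\epsilon$. Letting $\epsilon\to0$ gives (a). For (b), note that $\nu(\omega\partial_\vt g)=\nu(g)-1$ by (a) and the vanishing of the mean, while the other two terms have order at least $\nu(g)$.
\end{proof}

\section{The lower bound on the dissipation}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Suppose the statement fails. There is then a sequence of solutions with $\lambda\to\infty$, with the same $a=a(t_0)$, and with $|\Delta|^{-1}\int_\Delta I_1^2=o(\lambda^{2-2e_1})$. Rescale time by $\lambda$, so that $\Delta$ becomes $[0,4\pi]$, and denote derivatives in the new time by primes. With $F_i=U_i'(\theta_i)$ and $F_0=0$,
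\begin{equation}\label{e:scaled}
F_i-F_{i-1}=\lambda^2\phi_i''+\gamma\lambda\delta_{i1}\phi_1',\qquad \int_0^{4\pi}|\phi_1'|=o(\lambda^{-e_1}).
\end{equation}
In particular $|\phi_i'|\le2$ for $i\le k$, and $|\phi_k'|\to1$ uniformly. Let $N_i=\sup|F_i|$. For $i\le k-2$,
\begin{equation}\label{e:loj}
\sup|\theta_i-a_i|\le CN_i^{1/d_i}.
\end{equation}
Indeed, if $N_i$ is below a fixed threshold, $\theta_i$ stays near one zero of $U_i'$, which must be $a_i$. Otherwise \eqref{e:loj} follows from $|\theta_i'|\le4$.

Call an index $i\le k-1$ \emph{small} if $N_i=o(\lambda^{2-e_i})$. After passing to a subsequence, every other index satisfies $N_i\ge c\lambda^{2-e_i}$, and we call it \emph{large}. A large index is \emph{regular} if $i=k-1$ or $\lambda^{-2}N_{i+1}=O(N_i^{1/d_i})$. Passing to a further subsequence, we may assume that the other large indices satisfy $N_i^{1/d_i}=o(\lambda^{-2}N_{i+1})$.

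Some index is large. Otherwise all $N_i$ with $i\le k-1$ tend to zero, and $\osc\phi_{k-1}\to0$ by \eqref{e:scaled} and \eqref{e:loj}. Then $\theta_{k-1}$ covers the whole circle, which contradicts $N_{k-1}\to0$. Moreover, if $i$ is large and not regular, then $i+1$ is large, because $(e_i-2)/d_i=e_{i+1}$. So there is a regular index. Let $j$ be the smallest one.

Put $M_i=N_i+\lambda^{2-e_i}$, so that $M_j=O(N_j)$. Each $i<j$ is small or is large and not regular. In both cases
\[
N_i^{1/d_i}=o(\lambda^{-2}M_{i+1}),\qquad\text{and hence}\qquad M_i=O(\lambda^{-2}M_{i+1}),
\]
since $N_i$ is bounded and $e_i-2\ge e_{i+1}$. With \eqref{e:scaled} and \eqref{e:loj}, this yields
\[
N_{j-1}=o(N_j),\qquad \osc\phi_j\le\int|\phi_1'|+\sum_{i<j}\osc\theta_i=o(\lambda^{-2}N_j),
\]
and also $\int|\phi_1'|=o(\lambda^{-2}N_j)$. By \eqref{e:scaled}, $F_j/N_j\to0$ in the sense of distributions.

On the other hand, the functions $F_j/N_j$ are uniformly Lipschitz. For $j=k-1$ this holds because $N_j\ge c$ and $|\theta_j'|\le4$. For $j\le k-2$ we have
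\[
\theta_j''=\lambda^{-2}(F_{j+1}-2F_j+F_{j-1})+\gamma\lambda^{-1}\delta_{j1}\phi_1',
\]
so regularity gives $\sup|\theta_j'|\le\osc\theta_j+\int|\theta_j''|=O(N_j^{1/d_j})$. Since $|U_j''(\theta_j)|\le CN_j^{1-1/d_j}$ by \eqref{e:loj}, we get $|F_j'|\le CN_j$. Therefore $F_j/N_j\to0$ uniformly, which contradicts the definition of $N_j$.
\end{proof}

For non-degenerate potentials, this proof uses only $U_i\in C^2$. We will mostly apply the theorem in integrated form.

\begin{corollary}\label{c:int}
Let $\Delta$ be an interval on which $|I_i|\le R$ for $i\ne k$, and let $\lambda$ be the value of $I_k$ at some point of $\Delta$. If $\lambda$ is large enough, depending on $R$, and $5\pi/\lambda\le|\Delta|\le1$, then
\begin{equation}\label{e:int}
\int_\Delta I_k^{2-2e}\,dt\le C\int_\Delta I_1^2\,dt .
\end{equation}
\end{corollary}

\begin{proof}
We have $I_k=\lambda+O(1)$ on $\Delta$. Cut $\Delta$ into pieces of length between $5\pi/\lambda$ and $10\pi/\lambda$. Each point $t_0$ of a piece lies in an interval of length $4\pi/I_k(t_0)$ contained in that piece. Apply Theorem~\ref{t:lower} and average over $t_0$.
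\end{proof}

\section{Inductive construction}

\subsection{The averaged equations}

Given $\xi=(\xi_1,\dots,\xi_n)$ with components in $S^{-2}$ of mean zero, put $f_0=f_n=0$ and
\begin{align*}
f_i&=U_i'(q_{i+1}-q_i+\xi_{i+1}-\xi_i),\\
D&=\sum_ip_i\,\partial_{q_i}+\sum_i\bigl(\bar f_i-\bar f_{i-1}-\gamma\delta_{i1}p_1\bigr)\partial_{p_i},\\
r_i[\xi]&=D^2\xi_i+\gamma\delta_{i1}D\xi_1-\tilde f_i+\tilde f_{i-1}.
\end{align*}
The coefficients of $D$ do not depend on $\vt$. Thus $D$ commutes with $\partial_\vt$ and with $\av\cdot$, and $r[\xi]$ has mean zero. The operator $D-\omega\partial_\vt$ preserves each $S^m$.

\begin{lemma}\label{l:nf}
There is such a $\xi$ with $r[\xi]\in S^{-\infty}$. It can be chosen invariant under the simultaneous rotation of all the $q_i$.
\end{lemma}

\begin{proof}
Let $\zeta\in S^{-m}$ have mean zero, with $m\ge2$. Replacing $\xi$ by $\xi+\zeta$ changes the $f_i$ and the coefficients of $D$ by elements of $S^{-m}$. Hence
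\begin{equation}\label{e:step}
r[\xi+\zeta]-r[\xi]-\omega^2\partial_\vt^2\zeta\in S^{1-m}.
\end{equation}
Start from $\xi=0$, for which $r\in S^0$. Whenever $r[\xi]\in S^{2-m}$, add to $\xi$ the correction $\zeta^{(m)}=-\omega^{-2}\partial_\vt^{-2}r[\xi]\in S^{-m}$. By \eqref{e:step}, the new remainder is in $S^{1-m}$.

We sum the corrections by Borel's method. Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Choose $\omega_m\to\infty$ so that the derivatives of $\chi(\omega/\omega_m)\zeta^{(m)}$ of order at most $m$ are bounded by $2^{-m}\omega^{1-m}$. Then $\xi=\sum_{m\ge2}\chi(\omega/\omega_m)\zeta^{(m)}$ differs from $\sum_{m<M}\zeta^{(m)}$ by an element of $S^{-M}$. By \eqref{e:step}, $r[\xi]\in S^{2-M}$ for every $M$. All steps commute with simultaneous rotations.
\end{proof}

Fix this $\xi$ and define
\[
(\phi,I)=\Psi(q,p)=(q+\xi,\ p+D\xi).
\]
Since $\Psi-\mathrm{id}\in S^{-1}$, there is $\omega_0$ such that $\Psi$ is a diffeomorphism from $\{\omega\ge\omega_0\}$ onto a set containing
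\[
\Omega=\{x:\ I_k\ge\omega_0+1,\ |I_i|\le R-1\text{ for }i\ne k\}.
\]
Regarding $\phi$ and $I$ as functions of $y$, the definitions give
\begin{equation}\label{e:conj}
D\phi_i=I_i,\qquad DI_i=f_i-f_{i-1}-\gamma\delta_{i1}I_1+r_i,\qquad f_i=U_i'(\theta_i).
\end{equation}
So, in $\Omega$, solutions of \eqref{e:motion} have the form $x=\Psi(y)$ with
\begin{equation}\label{e:y}
\dot y=Dy+\mathcal R(y),\qquad\mathcal R=-(d\Psi)^{-1}(0,r)\in S^{-\infty}.
\end{equation}
Because $U_{k-1}'$ and $U_k'$ have mean zero, $\bar f_{k-1}$ and $\bar f_k$ are in $S^{-2}$. In particular $\dot\omega=O(\omega^{-2})$. Moreover, up to terms in $S^{-2}$, the variables $(q_i,p_i)_{i<k}$ obey the equations of an isolated damped chain of $k-1$ rotators.

\subsection{Energy and action}

Write $I_1=u+v$ with $u=p_1$ and $v=D\xi_1$. Define
\[
\bar H=\av{H\circ\Psi},\qquad J=\sum_i\av{I_i\,\partial_\vt\phi_i},\qquad W=\bar H-\tfrac12J^2 .
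\]
Since $\xi$ and $D\xi$ have mean zero, $J=\omega+\sum_i\av{D\xi_i\,\partial_\vt\xi_i}$, so that $J-\omega\in S^{-3}$. For the same reason, with
\[
h(x)=\frac12\sum_{i\ne k}I_i^2+\sum_{i\ne k-1,k}U_i(\theta_i),
\]
we have, in $\Omega$,
\begin{equation}\label{e:Wh}
W=h(x)+\av{U_{k-1}}+\av{U_k}+O(I_k^{-1}),\qquad \bar H=H+O(1),\qquad H=\tfrac12I_k^2+O(1).
\end{equation}

\begin{lemma}\label{l:balance}
Let $w=v-J\partial_\vt\xi_1$. Along solutions in $\Omega$, up to terms in $S^{-\infty}$,
\[
\dot{\bar H}=-\gamma u^2-\gamma\av{v^2},\qquad \dot J=-\gamma\av{v\,\partial_\vt\xi_1},\qquad\dot W=-\gamma u^2-\gamma\av{vw}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:y} it suffices to apply $D$, and we may drop $r$ in \eqref{e:conj}. The first formula is the mean of $DH=-\gamma I_1^2$. Next,
\[
DJ=\sum_i\av{DI_i\,\partial_\vt\phi_i+I_i\,\partial_\vt I_i}
=\Bigl\langle\partial_\vt\Bigl(\tfrac12\sum_iI_i^2-\sum_iU_i(\theta_i)\Bigr)\Bigr\rangle-\gamma\av{I_1\partial_\vt\phi_1}.
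\]
The first mean vanishes, and the second equals $\av{v\,\partial_\vt\xi_1}$. The third formula follows from the first two.
\end{proof}

\section{Asymptotic equations}

A \emph{window} is a time interval $[t_0,t_0+1]$ during which a solution stays in $\Omega$. We put $\lambda=\omega(t_0)$, so that $\omega=\lambda+O(\lambda^{-2})$ and $I_k=\lambda+O(\lambda^{-1})$ on the window. We view a symbol as a function of $(t,\vt)$, by inserting the slow coordinates of $y(t)$ and leaving $\vt$ free. Its actual value along the solution is recovered at $\vt=q_k(t)$. Let
\[
\UU^2=\int_{t_0}^{t_0+1}u^2\,dt,\qquad\VV^2=\int_{t_0}^{t_0+1}\av{v^2}\,dt .
\]

\begin{proposition}\label{p:window}
Every window with $\lambda$ large enough satisfies
\begin{gather}
\UU+\VV\ge\lambda^{-e^*},\qquad\sup|\dot J|\le\lambda^{2-2k},\label{e:w1}\\
W(t_0+1)-W(t_0)\le-\tfrac\gamma2\,\UU^2+\lambda^{-5/2}\VV^2,\label{e:w2}
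\end{gather}
and has at least one of the following two properties.
\begin{enumerate}
\item[(T)] $\sup|v|\le\UU$.
\item[(Q)] On the window, $a(t)$ is a constant odd rest state $a$. With $e=e(a)$, and for $1\le i\le k-1$,
\begin{align}
\bigl|\gamma\VV^2-\kappa(a)\lambda^{2-2e}\bigr|&\le\lambda^{\eta-2e}+\UU^2,\label{e:q1}\\
\bigl|I_i-I_k^{1-e_i}\psi_i'(\theta_{k-1})\bigr|&\le\lambda^{\eta-e_i}(1+\lambda^e\,\UU).\label{e:q2}
\end{align}
\end{enumerate}
\end{proposition}

It is enough to show that any sequence of windows with $\lambda\to\infty$ has a subsequence along which the conclusions hold. The rest of this section does so.

Translate the windows to $[0,1]$. By \eqref{e:y}, all time derivatives of positive order of the slow coordinates are bounded. Elements of $S^m$ therefore become tame sequences of order at least $-m$. Up to terms of infinite order, $D$ acts as $\partial_t+\omega\partial_\vt$, and in this section $D$ denotes that operator. Thus
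\begin{gather}
\dot q_i\equiv p_i\quad(i\ne k),\qquad\dot p_i\equiv\bar f_i-\bar f_{i-1}-\gamma\delta_{i1}p_1,\label{e:mean}\\
D(D+\gamma\delta_{i1})\xi_i\equiv\tilde f_i-\tilde f_{i-1},\label{e:osc}\\
w\equiv\partial_t\xi_1+(\omega-J)\partial_\vt\xi_1.\label{e:w}
\end{gather}
Pass to a subsequence along which the lower limits defining
\[
\mu=\nu(u),\qquad\alpha_i=\nu(\xi_i)\ge2
\]
are limits. By Lemma~\ref{l:order}, $\UU$ has order $\mu$, while $v$ and $\VV$ have order $\alpha_1-1$, and this remains true along all further subsequences. Theorem~\ref{t:lower} and $I_1=u+v$ give
\begin{equation}\label{e:finite}
\min(\mu,\alpha_1-1)\le e^*-1,
\end{equation}
which proves the first bound in \eqref{e:w1}.

\subsection{The hierarchy of amplitudes}

We claim that
\begin{equation}\label{e:hier}
\nu(\tilde f_i)=\alpha_i-2\quad(i\le k-1),\qquad\alpha_i\ge\alpha_{i+1}+2\quad(i\le k-2),\qquad\alpha_{k-1}=2 .
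\end{equation}
Suppose that $\nu(\tilde f_{i-1})\ge\alpha_i$, which is trivial for $i=1$. Then \eqref{e:osc} and Lemma~\ref{l:order}(b) give $\nu(\tilde f_i)=\alpha_i-2$. If $i\le k-2$, then $q_{i+1}-q_i$ does not involve $\vt$, so $\nu(\tilde f_i)\ge\min(\alpha_i,\alpha_{i+1})$. This forces $\alpha_i-2\ge\alpha_{i+1}$ (trivially so if $\alpha_i=\infty$), and the induction continues. Finally,
\begin{equation}\label{e:top}
\tilde f_{k-1}=U_{k-1}'(\tau)+\OO(\lambda^{-2}),\qquad\tau:=\vt-q_{k-1}(t),
\end{equation}
has order zero, so $\alpha_{k-1}=2$. This proves \eqref{e:hier}.

In particular $\alpha_1\ge2k-2$. By Lemma~\ref{l:balance}, $\nu(\dot J)\ge2\alpha_1-1\ge4k-5>2k-2$, which is the second bound in \eqref{e:w1}.

Suppose now that $\mu\le\alpha_1-2$. Then $\mu$ is finite by \eqref{e:finite}, $\nu(v)\ge\mu+1$, and $\nu(w)\ge\mu+2$ by \eqref{e:w}. So (T) holds, and \eqref{e:w2} follows from Lemma~\ref{l:balance}.

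From here on we assume that $\mu>\alpha_1-2$. All of $\alpha_1,\dots,\alpha_{k-1}$ are then finite.

\subsection{From the damped site to the fast one}

\begin{lemma}\label{l:up}
Along a subsequence, there is an odd rest state $a$ with $a(t)=a$ on the window and $\alpha_i=e_i$ for $i\le k-1$. Moreover, $\nu(\bar f_1)\ge\mu$, and $\nu(p_i),\nu(\bar f_i)\ge e_i$ for $2\le i\le k-1$. For $i\le k-2$, the function $z_i=q_{i+1}-q_i-a_i$ has order at least $e_{i+1}$.
\end{lemma}

\begin{proof}
By \eqref{e:mean}, $\bar f_1\equiv\dot u+\gamma u$, so $\nu(\bar f_1)\ge\mu$. Thus
\begin{equation}\label{e:ind}
\nu(p_i)>\alpha_i-2,\qquad\nu(\bar f_i)>\alpha_i-2
\end{equation}
holds for $i=1$. Assume it holds for some $i\le k-2$. By \eqref{e:hier},
\[
\nu(f_i)=\nu(\tilde f_i)=\alpha_i-2>0 .
\]
Hence $f_i\to0$ uniformly. Along a subsequence, the argument of $U_i'$ in $f_i$ then converges uniformly to a zero $a_i$. Write it as $a_i+Z$, where $Z=z_i+\xi_{i+1}-\xi_i$. Since $|f_i|$ is comparable to $|Z|^{d_i}$, we have $\nu(f_i)=d_i\nu(Z)$.

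If $d_i$ were even, $f_i$ would have constant sign, so $f_i$ and $\bar f_i$ would have the same $L^1$ norm and the same order. This contradicts \eqref{e:ind}. So $d_i$ is odd.

By \eqref{e:hier}, $\tilde Z=\xi_{i+1}-\xi_i$ has order $\alpha_{i+1}$, whence $\nu(Z)\le\alpha_{i+1}$. On the other hand $|\tilde f_i|\le C\sup|Z|^{d_i-1}\sup|\tilde Z|$, so
\[
d_i\nu(Z)=\nu(\tilde f_i)\ge(d_i-1)\nu(Z)+\alpha_{i+1}.
\]
Therefore $\nu(Z)=\alpha_{i+1}$. It follows that $\alpha_i=d_i\alpha_{i+1}+2$ and $\nu(z_i)\ge\alpha_{i+1}$.

By \eqref{e:mean}, $p_{i+1}\equiv p_i+\dot z_i$ and $\bar f_{i+1}\equiv\bar f_i+\dot p_{i+1}$. Both have order at least $\alpha_{i+1}$, which gives \eqref{e:ind} for $i+1$. Since $\alpha_{k-1}=2$, the $\alpha_i$ obey the recursion \eqref{e:exp}.
\end{proof}

\subsection{From the fast site to the damped one}

Write $e=e_1$, and put
\[
\sigma=\mu-e+2>0,\qquad\beta=\beta_1=\min(\sigma,2),\qquad\beta_i=2\quad(i\ge2).
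\]
Lemma~\ref{l:up} gives $\nu(\bar f_i)\ge e_i-2+\beta_i$ for $i\le k-1$. It also gives $\nu(p_{k-1})\ge\beta_{k-1}$; for $k=2$ this reads $\mu=\sigma\ge\beta$. Since $\partial_t\tau\equiv-p_{k-1}$ and $\dot\omega=O(\lambda^{-2})$, any fixed smooth $g$ on $\T$ satisfies
\begin{equation}\label{e:slowder}
\partial_t\bigl(\omega^{-m}g(\tau)\bigr)=\OO(\lambda^{-m-\beta_{k-1}}).
\end{equation}

\begin{lemma}\label{l:down}
For $2\le i\le k-1$ we have $\xi_i=\omega^{-e_i}\psi_i(\tau)+\OO(\lambda^{-e_i-2})$. Moreover,
\begin{equation}\label{e:xi1}
\xi_1=\omega^{-e}\psi_1(\tau)-\gamma\omega^{-e-1}\Xi(\tau)+\OO(\lambda^{-e-\beta}),
\end{equation}
where $\Xi$ is the primitive of $\psi_1$ with mean zero.
\end{lemma}

\begin{proof}
We show by descending induction that
\begin{equation}\label{e:fi}
\tilde f_i=\omega^{2-e_i}\psi_i''(\tau)+\OO(\lambda^{2-e_i-\beta_i}).
\end{equation}
For $i=k-1$ this follows from \eqref{e:top}. Assume it for some $i\ge2$. Then $\beta_i=\beta_{k-1}=2$, and $\nu(\tilde f_{i-1})\ge e_i$ by \eqref{e:hier}. From \eqref{e:osc} and \eqref{e:slowder} we get
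\[
D^2\bigl(\xi_i-\omega^{-e_i}\psi_i(\tau)\bigr)=\OO(\lambda^{-e_i}),
\]
and Lemma~\ref{l:order}(b) gives the formula for $\xi_i$.

Put $d=d_{i-1}$ and $\zeta(t)=\omega^{e_i}z_{i-1}=\OO(1)$. Since $\nu(\xi_{i-1})\ge e_i+2$ and $e_i\ge2$, Taylor's formula gives
\begin{equation}\label{e:taylor}
f_{i-1}=c_{i-1}\,\omega^{2-e_{i-1}}\Bigl(\bigl(\zeta+\psi_i(\tau)\bigr)^d+\OO(\lambda^{-2})\Bigr).
\end{equation}
Let $P(b)=\av{(b+\psi_i)^d}$. Taking the mean in \eqref{e:taylor} and using the bound on $\bar f_{i-1}$, we find $P(\zeta)=\OO(\lambda^{-\beta_{i-1}})$. Now $d$ is odd and $\psi_i$ is not constant, so $\inf_\R P'>0$. As $P(b_{i-1})=0$, it follows that $\zeta=b_{i-1}+\OO(\lambda^{-\beta_{i-1}})$. Inserting this in \eqref{e:taylor} proves \eqref{e:fi} for $i-1$.

Finally, apply $D(D+\gamma)$ to the two explicit terms of \eqref{e:xi1}. The contributions $\pm\gamma\omega^{1-e}\psi_1'$ cancel, and by \eqref{e:slowder} the result is $\omega^{2-e}\psi_1''(\tau)+\OO(\lambda^{2-e-\beta})$. Comparing with \eqref{e:osc} and \eqref{e:fi}, we obtain \eqref{e:xi1} from Lemma~\ref{l:order}(b).
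\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:window}]
By \eqref{e:xi1}, \eqref{e:slowder} and \eqref{e:w},
\begin{equation}\label{e:vw}
w=\OO(\lambda^{-e-\beta}),\qquad v=\omega^{1-e}\psi_1'(\tau)-\gamma\omega^{-e}\psi_1(\tau)+\OO(\lambda^{1-e-\beta}).
\end{equation}
Since $\av{\psi_1\psi_1'}=0$, we get
\[
\av{vw}=\OO(\lambda^{1-2e-\beta}),\qquad\gamma\VV^2-\kappa(a)\lambda^{2-2e}=\OO(\lambda^{2-2e-\beta}).
\]
If $\sigma<2$, both quantities have order greater than $2\mu=2e-4+2\sigma$, so they are $o(\UU^2)$. If $\sigma\ge2$, the first has order at least $2e+1$ and is $o(\lambda^{-5/2}\VV^2)$, while the second is $o(\lambda^{\eta-2e})$. With Lemma~\ref{l:balance}, this proves \eqref{e:w2} and \eqref{e:q1}.

Recall that $I_i\equiv p_i+D\xi_i$. By Lemmas~\ref{l:up} and \ref{l:down}, $I_i-\omega^{1-e_i}\psi_i'(\tau)$ has order at least $e_i$ for $2\le i\le k-1$. By \eqref{e:vw}, it has order at least $\min(e,\mu)$ for $i=1$. Along the solution, $\tau=\theta_{k-1}+O(\lambda^{-2})$ and $\omega/I_k=1+O(\lambda^{-2})$. This gives \eqref{e:q2}.
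\end{proof}

\section{Estimating the dissipation}

\subsection{Long-time stability}

Put
\[
\rho^*=\Bigl(n\rho^2+4\sum_i\sup|U_i|+2\Bigr)^{1/2},\qquad R=\rho^*+2,
\]
and perform the construction above with this $R$. The constant $L_0$ will be chosen large.

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Let $T'$ be the first time at which $I_k=L_0$ or $|I_i|=R-1$ for some $i\ne k$. By Lemma~\ref{l:balance} and \eqref{e:w1}, every window in $[0,T']$ satisfies
\begin{equation}\label{e:dH}
\bigl|\bar H(t_0)-\bar H(t_0+1)-\gamma(\UU^2+\VV^2)\bigr|\le\lambda^{-5/2}(\UU^2+\VV^2).
\end{equation}
So $\bar H$ drops by at least $\frac\gamma2(\UU^2+\VV^2)\ge c\lambda^{-2e^*}$. Since $\lambda\le CL$, it follows that $T'<\infty$. Also, $\bar H$ is comparable to $\lambda^2$ on the window. For consecutive windows ending at a time $t$ we therefore have
\begin{equation}\label{e:sum}
\sum\lambda^{-5/2}(\UU^2+\VV^2)\le C\int_{\bar H(t)}^\infty E^{-5/4}\,dE\le C\,I_k(t)^{-1/2}.
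\end{equation}
On a time interval shorter than one, we use instead $\dot W\le C\omega^{-3}$, which holds because $v\in S^{-1}$ and $w\in S^{-2}$. Summing \eqref{e:w2} and using \eqref{e:Wh}, we obtain
\begin{equation}\label{e:hmono}
h(x(t_2))\le h(x(t_1))+C\,I_k(t_2)^{-1/2},\qquad0\le t_1\le t_2\le T'.
\end{equation}
For $L_0$ large this gives $h(x(t))\le h(x(0))+1$, and hence $|I_i|\le\rho^*<R-1$ for $i\ne k$. Thus $T'=T_*$.
\end{proof}

Divide $[0,T_*]$ into the windows $[j,j+1]$, $j=0,1,\dots$, and a last piece of length less than one. Since $W$ is bounded, \eqref{e:w2} and \eqref{e:sum} also yield
\begin{equation}\label{e:sumU}
\sum_{\text{all windows}}\UU^2\le C .
\end{equation}

\subsection{The decay law}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii) and (iii)]
An interval of length at most one contributes $O(1)$ to every term of \eqref{e:law}, so we may take $t_1$ and $t_2$ to be integers. By \eqref{e:Wh}, \eqref{e:dH}, \eqref{e:sum} and \eqref{e:sumU},
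\[
H(t_1)-H(t_2)=\gamma\sum\VV^2+O(1),
\]
the sum being over the windows in $[t_1,t_2]$. On a window of type (T) we have $\VV\le\UU$ and, by \eqref{e:int},
\begin{equation}\label{e:typeT}
\int I_k^{2-2e}\,dt\le C\int I_1^2\,dt\le4C\,\UU^2 .
\end{equation}
By \eqref{e:sumU}, these windows together contribute $O(1)$ to both terms being compared. On each of the other windows, \eqref{e:q1} and $I_k=\lambda+O(\lambda^{-1})$ give
\[
\Bigl|\gamma\VV^2-\int\kappa\,I_k^{2-2e}\,dt\Bigr|\le\UU^2+C\int I_k^{\eta-2e}\,dt .
\]
Summing proves (ii).

Let $\EE$ consist of the last piece, the windows of type (T), and the windows of type (Q) with $\UU>\lambda^{1/2-e}$. On each of these windows $\int I_k^{2-2e}dt\le C\lambda\,\UU^2$, so $\int_\EE I_k^{2-2e}dt\le CL$ by \eqref{e:sumU}. Outside $\EE$, \eqref{e:q2} implies \eqref{e:profile}.
\end{proof}

For (iv), we measure the distance of the first $k-1$ rotators from rest by
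\[
\delta(t)=\sum_{i\le k-2}|\theta_i(t)-a_i(t)|+\sum_{i\le k-1}|I_i(t)| .
\]

\begin{lemma}\label{l:away}
For each $r>0$ there is $\epsilon>0$ such that $\UU^2\ge\epsilon$ on every window with $\lambda\ge1/\epsilon$ and $\sup\delta\ge r$. Consequently, all but $C(r)$ of the windows $[j,j+1]\subset[0,T_*]$ satisfy $\sup\delta<r$ and $\lambda>1/r$.
\end{lemma}

\begin{proof}
Take windows with $\lambda\to\infty$ and $\UU\to0$. Along a subsequence, $(q_i,p_i)_{i<k}$ converges uniformly to a solution of the isolated damped chain of $k-1$ rotators, with $p_1=0$ identically. Then $U_1'(q_2-q_1)$ vanishes identically. The zeros of $U_1'$ are isolated, so $q_2-q_1$ is constant and $p_2=0$. Continuing along the chain, we see that the limit is at rest, so $\sup\delta\to0$. This proves the first claim.

Once $\lambda$ has fallen below a given constant, the energy is bounded and each window lowers $\bar H$ by a fixed amount. So only boundedly many windows remain. The second claim now follows from \eqref{e:sumU}.
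\end{proof}

Taking $r$ small compared with the distances between the zeros of each $U_i'$, we obtain Theorem~\ref{t:main}(iv). We next integrate \eqref{e:law}.

\begin{lemma}\label{l:moment}
The right-hand side of \eqref{e:law} is $O(L^\eta)$. For every integer $m\ge2$ and $0\le t\le T_*$,
\begin{equation}\label{e:moment}
I_k(t)^{2m}=L^{2m}-2m\int_0^t\kappa\,I_k^{2m-2e}\,dt'+O(L^{2m-2+\eta}).
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{e:int} on each window, we get
\[
\int_0^{T_*}I_k^{\eta-2e}dt\le C+C\int_0^{T_*}H^{\eta/2-1}|\dot H|\,dt\le CL^\eta .
\]
Let $Y(t)=L^2-2\int_0^t\kappa I_k^{2-2e}dt'$. By \eqref{e:law} and \eqref{e:Wh}, $Y=I_k^2+O(L^\eta)$. The function $Y$ is monotone, with total variation $O(L^2)$. Now insert $Y^{m-1}=I_k^{2m-2}+O(L^{2m-4+\eta})$ in $Y(t)^m=L^{2m}+m\int_0^tY^{m-1}\dot Y\,dt'$.
\end{proof}

\subsection{Non-degenerate potentials}

\begin{proof}[Proof of Corollary~\ref{c:nondeg}]
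Here $e=2k-2$ and $\kappa>0$ for all rest states. Part (b) is \eqref{e:moment} with $m=e$. The lower bound in (a) follows from \eqref{e:int} and $I_k\le CL$. The upper bound is trivial for bounded $L$, and follows from \eqref{e:law} if $I_k\ge L/2$ on $[0,T]$. In the remaining case $T\ge cL^{4k-4}$ by (b), and it follows from $H(0)-H(T)\le CL^2$.

For (c), let $k=n$ and $z=(q_2-q_1,\dots,q_{n-1}-q_{n-2},p_1,\dots,p_{n-1})$. By rotation invariance, $J$ and $Dz$ depend only on $(z,\omega)$. Since $J-\omega\in S^{-3}$, we may use $J$ instead of $\omega$ as a coordinate. Up to a term in $S^{-\infty}$ we then have $\dot z=G(z,J)$, where $G$ differs by $O(J^{-2})$, in $C^1$, from the vector field $G_0$ of the isolated damped chain.

The linearization $\Lambda$ of $G_0$ at a rest state is
\[
\dot z_i=p_{i+1}-p_i,\qquad\dot p_i=c_iz_i-c_{i-1}z_{i-1}-\gamma\delta_{i1}p_1,
\]
with $c_0=c_{n-1}=0$. Along it, $\frac12\sum p_i^2+\frac12\sum c_iz_i^2$ has derivative $-\gamma p_1^2$. A periodic or constant solution thus has $p_1=0$, then $z_1=0$, $p_2=0$, and so on. Hence $\Lambda$ has no eigenvalue on the imaginary axis.

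Fix $r$ small and remove from $[0,T_*]$ the last piece and the $C(r)$ exceptional windows of Lemma~\ref{l:away}. On each remaining interval $[t_1,t_2]$, differentiation and \eqref{e:w1} give
\[
\ddot z=B(t)\dot z+O(J^{-e}),
\]
with $B(t)$ uniformly close to a fixed $\Lambda$. Exponential dichotomies persist under uniformly small perturbations \cite{C}, and $\dot z$ is bounded. Therefore
\[
|\dot z(t)|\le C\exp\bigl(-c\min(t-t_1,t_2-t)\bigr)+C\int_{t_1}^{t_2}\exp(-c|t-t'|)\,J(t')^{-e}\,dt' .
\]
As $|\dot J|\le1$, the integral is $O(J(t)^{-e})$. So $\dot z=O(J^{-e})$ at distance at least $C\log L$ from the endpoints.

Summing the equations for all the $p_i$ gives $\gamma u=-\sum_i\dot p_i$, up to a term in $S^{-\infty}$. Thus $u=O(|\dot z|+|\dot J|+J^{-e})$, and $\UU\le C\lambda^{-e}$ on the windows at that distance from the endpoints. For $r$ small, \eqref{e:typeT} shows that these windows are not of type (T). Hence \eqref{e:q2} applies, and gives (c).
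\end{proof}

\section{The slowest decay}

\subsection{Orbits that stay near a given rest state}

\begin{proof}[Proof of Theorem~\ref{t:slowest}(a)]
We find a constant $E_1$ and, for all large $L$, an orbit with $a(t)=a$ as long as $H\ge E_1$. The time that then remains until $T_*$ is bounded, so the claim follows from \eqref{e:moment} with $m=e(a)$. We may assume $k\ge3$. Below, $o(1)$ refers to $E_1\to\infty$, uniformly in $L$.

Each $a_i$ is a strict local extremum of $U_i$. Let $\mathcal M$ be the set of $i\le k-2$ for which it is a maximum. Choose $r$ so small that on
\[
Q=\{x:\ |\theta_i-a_i|\le r\text{ for }i\le k-2\}
\]
the nearest rest state is always $a$. For $\zeta\in[-r,r]^{\mathcal M}$, define $x_\zeta$ as follows: $I_i=L\delta_{ik}$; $\theta_i=a_i+\zeta_i$ for $i\in\mathcal M$; $\theta_i=a_i$ for the other $i\le k-2$; and $\theta_i$ is a fixed global minimum of $U_i$ for $i>k$. The remaining angles are fixed arbitrarily. With $h_0=h(x_0)$, we have $h(x_\zeta)<h_0$ for $\zeta\ne0$, and
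\begin{equation}\label{e:link}
h(x)\ge h_0\qquad\text{if $x\in Q$ and $\theta_i=a_i$ for all $i\in\mathcal M$.}
\end{equation}

On $[0,T_*]$ the energy is strictly decreasing. Indeed, if $I_1$ vanished on an interval, then so would $I_2,\dots,I_k$, as in the proof of Lemma~\ref{l:away}. Hence the time $T(\zeta)$ at which the orbit of $x_\zeta$ reaches $H=E_1$ depends continuously on $\zeta$.

We claim that there is $\epsilon>0$ such that, for $E_1$ large, an orbit which meets $\partial Q$ at a time $t_1\le T(\zeta)$ satisfies
\begin{equation}\label{e:drop}
h(x(t))\le h_0-\epsilon,\qquad t_1\le t\le T(\zeta).
\end{equation}
If $t_1\ge1$, then by Lemma~\ref{l:away}, \eqref{e:w2} and \eqref{e:Wh}, $h$ drops by a fixed amount on $[t_1-1,t_1]$. If $t_1<1$, recall that on $[0,1]$ the first $k-1$ rotators follow the isolated damped chain up to $o(1)$. So $|\zeta|$ is bounded below, and $h(x_\zeta)$ is already a fixed amount below $h_0$. In both cases \eqref{e:hmono} shows that $h$ can otherwise increase only by $o(1)$. This proves \eqref{e:drop}.

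If $\mathcal M$ is empty, \eqref{e:link} and \eqref{e:drop} show that the orbit never meets $\partial Q$. In general, let $O$ be the set of $(\zeta,s)\in(-r,r)^{\mathcal M}\times[0,1]$ for which the orbit of $x_\zeta$ stays in the interior of $Q$ during $[0,sT(\zeta)]$. It is relatively open in $\R^{\mathcal M}\times[0,1]$. On its closure, define the continuous map
\[
\Gamma(\zeta,s)=\bigl(\theta_i(sT(\zeta))-a_i\bigr)_{i\in\mathcal M}.
\]
At a point of the relative boundary of $O$, the orbit has stayed in $Q$ and has met $\partial Q$. By \eqref{e:link} and \eqref{e:drop}, $\Gamma\ne0$ there. The Brouwer degree of $\Gamma(\cdot,s)$ at $0$, on the slice of $O$ at $s$, is therefore independent of $s$. It equals one at $s=0$, where $\Gamma$ is the identity. So the slice at $s=1$ is not empty, and any of its points gives the required orbit.
\end{proof}

\subsection{Arbitrary initial conditions}

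Let $k=n$, and let $e^*$ refer to this value. By \eqref{e:exp}, the exponents associated with a fast site $2\le k'<n$ are at most $e^*-2$. The conclusion of Theorem~\ref{t:lower} also holds for the site $k'=1$, with $e=0$, because $|\dot I_1|\le C+\gamma|I_1|$.

\begin{proof}[Proof of Theorem~\ref{t:slowest}(b)]
If $H(T)<E/2$, the claim follows from $T\le E^{e^*}$. Otherwise $\max_j|I_j|$ is comparable to $E^{1/2}$ throughout $[0,T]$. Cut $[0,T]$ into pieces of length between $CE^{-1/2}$ and $2CE^{-1/2}$. At the start of each piece, apply Theorem~\ref{t:lower} to the fastest site. Each piece has a mean dissipation rate of at least $cE^{1-e^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slowest}(c)]
Note first that $e(a)=e^*$ if and only if every $d_i$ is maximal, so either all of these rest states are odd or none is.

As long as $\lambda=\max_{j<n}|I_j|$ exceeds a suitable constant $\lambda_0$, apply Theorem~\ref{t:lower} to a site where this maximum is attained. The mean dissipation rate over the next interval of length $4\pi/\lambda$ is at least $cE^{2-e^*}$. So within a time $O(E^{e^*-1})$ the orbit reaches a point with $|I_j|\le\lambda_0$ for all $j<n$.

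At that point $L:=|I_n|\le(2E+C)^{1/2}$. We may assume $I_n>0$, since the reflection $x\mapsto-x$ replaces $U_i(\theta)$ by $U_i(-\theta)$ and preserves the values of $e$ and $\kappa$. Take $\rho=\lambda_0$ in Theorem~\ref{t:main}, and $E_0$ so large that $H\le E_0$ whenever $|I_n|\le2L_0$ and the other speeds are at most $\rho^*$. If $L\le2L_0$ we are done. Otherwise it remains to bound $T_*$, and we split $[0,T_*]$ into three sets.

The times at which $a(t)$ is not odd lie in windows of type (T) or in the last piece. By \eqref{e:typeT} and \eqref{e:sumU}, the integral of $I_n^{2-2e}$ over them is $O(1)$. Their measure is thus $O(L^{2e^*-2})$.

By \eqref{e:int}, the integral of $I_n^{2-2e}$ over $[0,T_*]$ is $O(L^2)$. All exponents are even, so the times with $e(a(t))<e^*$ have measure $O(L^{2e^*-4})$.

If the rest states with exponent $e^*$ are not odd, these two sets exhaust $[0,T_*]$, and $\mathcal T(E)=O(E^{e^*-1})$. If they are odd, let $\mathcal S$ be the set of times with $e(a(t))=e^*$. By \eqref{e:moment} with $m=e^*$,
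\[
2e^*\kappa^*|\mathcal S|\le2e^*\int_0^{T_*}\kappa\,I_n^{2e^*-2e}\,dt\le L^{2e^*}+O(L^{2e^*-2+\eta}).
\]
This gives the upper bound on $\mathcal T(E)$.

For the lower bound, take the orbit of part (a) for a rest state with $e(a)=e^*$ and $\kappa(a)=\kappa^*$, and with $L^2=2E-2\sum_i\sup|U_i|$. Its energy is at most $E$, and it reaches $\{H\le E_0\}$ no earlier than $T_*-O(1)$.
\end{proof}

\end{document}
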